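\documentclass{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Imm}{Im}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
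\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\title[Linear Relations among Affine Characters]{Linear Relations among Affine Characters and Theta Series of a Single Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of linearly independent characters of the simple affine vertex algebra of rank $r$ at positive integer level $k$. This number was expected to equal the number of irreducible modules up to diagram automorphisms, which has order $k^r$. We show that this holds at all levels only for $\mathfrak{sl}_2$, that the true order is $k^3$ for every $r\geq4$, and we give an asymptotic formula with error $O(k^2)$ for every $r\geq7$. The main step is an asymptotic solution of the basis problem for cusp forms using one lattice and one harmonic polynomial.
\end{abstract}

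\maketitle

\section{Introduction}

The characters of a rational conformal field theory span a finite dimensional space of modular functions. The dimension of this space is the least order of a modular differential equation satisfied by all the characters. Together with the Wronskian index of that equation, it is the datum by which theories are sorted in the classification programme of Mathur, Mukhi and Sen \cite{MMS}.

Let $\g$ be a simple Lie algebra of rank $r$, let $k$ be a positive integer, and put $n=k+h^\vee$. The irreducible modules over the simple affine vertex algebra of level $k$ are the integrable modules $L(\la)$, $\la\in P_+^k$, and their characters are
\[
\chi_\la(\tau)=\tr_{L(\la)}q^{L_0-c/24},\qquad q=e^{2\pi i\tau}.
\]
If the Cartan variables are kept \cite{KP}, or if zero modes are inserted in the trace \cite{Zhu}, one obtains linearly independent functions. The $\chi_\la$ themselves need not be independent, since weights related by an automorphism of the Dynkin diagram of $\g$ give the same character. We write
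\[
\nu(\g,k)=\dim\sum_{\la\in P_+^k}\C\chi_\la,
\]
and we write $\nu_0(\g,k)$ for the number of orbits of the diagram automorphisms on $P_+^k$. Thus $\nu\leq\nu_0$ and $\nu_0\asymp k^r$.

The problem of finding $\nu(\g,k)$ and the Wronskian index for all $\g$ and $k$ was taken up by Das, Gowdigere and Santara \cite{DGS}. Their formulas and tables rest on the expectation that the diagram automorphisms account for all linear relations, i.e., that $\nu=\nu_0$ (see \cite[Sections 3.1 and 3.4]{DGS}). Our main result shows that this fails, and determines how $\nu$ grows. Let $S$ and $T$ be the Kac-Peterson matrices of level $k$, so that $S^2$ is charge conjugation. We denote by $d(\g,k)$ the dimension of the algebra generated by the restrictions of $S$ and $T$ to $\ker(S^2-1)$.

\begin{thm}\label{main}
Let $\g$ be a simple Lie algebra of rank $r$.
\begin{enumerate}
\item One has $\nu(\g,k)=\nu_0(\g,k)$ for all $k$ if and only if $\g=\mathfrak{sl}_2$. If $r\geq2$ there is an integer $t\geq1$ such that $\nu(\g,k)<\nu_0(\g,k)$ whenever $k+h^\vee$ is a sufficiently large multiple of $t^2$.
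\item As $k\to\infty$ one has $\nu(\g,k)\asymp k^{\min(r,3)}$ if $r\neq3$, and $k^3/\log k\ll\nu(\g,k)\ll k^3$ if $r=3$.
\item If $r\geq7$ then
\[
\nu(\g,k)=\frac{\dim\g-2}{24}\,d(\g,k)+O(k^2).
\]
\end{enumerate}
\end{thm}

For instance $E_8$ has on the order of $k^8$ integrable modules of level $k$ and no nontrivial diagram automorphism, while
\begin{align}\label{E8}
\nu(E_8,k)=\frac{41}{8}\,n^3\prod_{p\mid n}(1-p^{-2})+O(n^2),\qquad n=k+30.
\end{align}
We do not determine a leading constant for $2\leq r\leq6$, and we have not been able to remove the logarithm for $r=3$.

The span of the characters has a basis whose $q$-expansions have distinct leading exponents $\alpha_1,\ldots,\alpha_\nu$, and the Wronskian index is
\[
\ell(\g,k)=\frac{\nu(\nu-1)}{2}-6\sum_i\alpha_i.
\]
For type $C_r$ it is expected in \cite[Section 3.4.2]{DGS} to be a polynomial of degree $2r$ in $k$. We obtain the following instead.

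\begin{cor}\label{wronskian}
If $r\geq3$ then $\ell(\g,k)\sim\nu(\g,k)^2/2$ as $k\to\infty$. In particular $\ell(\g,k)\asymp k^6$ for every $r\geq4$.
\end{cor}

Up to a power of the eta function, the $\chi_\la$ are theta series of the cosets of a lattice, weighted by one harmonic polynomial. We work in that generality. Let $L$ be an even positive definite lattice of rank $r$, with quadratic form $Q(x)=(x,x)/2$ and dual $L^*$. Let $H\neq0$ be a real homogeneous harmonic polynomial of degree $m\geq1$. The series
\[
\sum_{x\in\mu+nL}H(x)q^{Q(x)/n},\qquad\mu\in L^*/nL,
\]
are cusp forms of weight $\kappa=m+r/2$, and we denote their span by $\Theta_n$. It lies in the space $\CC_n$ of those cusp forms of weight $\kappa$ that transform according to constituents of the Weil representation of $L^*/nL$ (Definition \ref{def.C}). Let $\UU$ denote the even unimodular hyperbolic plane. We consider the condition
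\begin{align}\label{split}
\text{for each prime $p$ there is $a\geq0$ such that $\UU(p^a)^{2}$ is an orthogonal summand of $L\otimes\Z_p$.}
\end{align}

\begin{thm}\label{main.lattice}
Let $L$ and $H$ be fixed and let $n\to\infty$.
\begin{enumerate}
\item One has $\dim\Theta_n\asymp n^{\min(r,3)}$ if $r\neq3$, and $n^3/\log n\ll\dim\Theta_n\ll n^3$ if $r=3$.
\item If $r\geq7$ and $L$ satisfies \textup{(\ref{split})}, then $\Theta_n$ has codimension $O(n^2)$ in $\CC_n$.
\end{enumerate}
\end{thm}

Part (2) belongs to the circle of the basis problem of Eichler \cite{Eichler} and Waldspurger \cite{Wald}. The closest earlier result is due to M\"uller \cite{Muller}. For even rank greater than $6$, and under a local splitting hypothesis, he proves by the doubling method that the cusp forms for a Weil representation are spanned by theta series. There one uses all lattices of a genus and all harmonic polynomials of a given degree. In our application the lattice and the polynomial are both prescribed.

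The upper bounds in Theorem \ref{main.lattice} are elementary, and the work lies in the lower bounds. We write $\dim\Theta_n$ as the rank of an integral operator. Its kernel is a restriction of a theta function on $Sp_4$ which does not depend on $n$. We bound this function by reduction theory, as is usual in the study of theta sums (see for example \cite{MW}). Counting short vectors then shows that the operator is close, in Hilbert-Schmidt norm, to its average over the genus and over all rotations of $H$. The average is given by the Rallis inner product formula, and we bound it below, uniformly in $n$, using the positivity argument of J.-S. Li \cite{Li89}.

\emph{Notation} The letter $p$ denotes a prime and $v_p$ the $p$-adic valuation. Implied constants may depend on $L$ and $H$ (or on $\g$), but never on $n$. Estimates are asserted for all sufficiently large $n$.

\section{Preliminaries on Theta Series}\label{sec.prelim}

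\subsection{The Weil Representation}

We put $V=L\otimes\Q$ and fix a positive multiple $D$ of $4$ such that $DQ(L^*)\subset\Z$. Let $G=Mp_2(\R)$, let $\Gamma=Mp_2(\Z)$, and let $\Gamma(N)\subset\Gamma$ be the full preimage of the principal congruence subgroup of level $N$. Elements of $G$ multiply vectors and matrices through their images in $SL_2(\R)$. We regard modular forms of weight $\kappa$ as functions on $G$ in the usual way, and $\Gamma$ acts on them by $(\gamma f)(g)=f(\gamma^{-1}g)$.

Let $\om_\infty$ be the Weil representation of $G$ on $L^2(V_\R)$ attached to $Q$. The function $\phi(x)=H(x)e^{-2\pi Q(x)}$ is a lowest weight vector of weight $\kappa$, and
\begin{align}\label{abs}
|(\om_\infty(g)\phi)(x)|=y^{r/4}|\phi(y^{1/2}x)|,\qquad y=\Imm(gi).
\end{align}
Let $E_n$ be the space of functions on $L^*/nL$. For $\varphi\in E_n$ the function
\[
\theta_\varphi(g)=\sum_{x\in L^*}\varphi(x)\,(\om_\infty(g)\phi)(x/\sqrt n)
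\]
corresponds to the cusp form $\sum_x\varphi(x)H(x/\sqrt n)q^{Q(x)/n}$. We write $\theta_\mu$ when $\varphi$ is the indicator function of the coset $\mu$.

The surjection $E_n\to\Theta_n$, $\varphi\mapsto\theta_\varphi$, is equivariant for the finite Weil representation of $\Gamma$ on $E_n$, which is unitary. The elements of $\Gamma(Dn)$ acting trivially on $E_n$ form a subgroup $\Gamma_n$ of index at most $2$ (see \cite{Bor}). Thus $\Gamma_n$ is normal in $\Gamma$, of index $\asymp n^3$. We give
\[
X_n=\Gamma_n\backslash G
\]
its invariant probability measure. The centre of $\Gamma$ has as its eigenspaces in $E_n$ the even and the odd functions. The space $\Theta_n$ is already the image of
\[
E_n^+=\{\varphi\in E_n\mid\varphi(-x)=(-1)^m\varphi(x)\}.
\]

\begin{defn}\label{def.C}
Let $\Sigma_n$ be the set of irreducible representations of $\Gamma$ occurring in $E_n^+$. We denote by $\CC_n$ the sum of the $\sigma$-isotypic components, $\sigma\in\Sigma_n$, of the space $S_\kappa(\Gamma_n)$ of cusp forms.
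\end{defn}

For a direct sum $\sigma$ of members of $\Sigma_n$ we put $\mult(\sigma)=\dim\Hom_\Gamma(\sigma,S_\kappa(\Gamma_n))$. This is the dimension of the space of cusp forms with values in the dual $\sigma^*$. We also use $S$ and $T$ for the standard generators of $\Gamma$. The dimension formula for vector valued modular forms gives the following.

\begin{prop}[\cite{ES}, see also \cite{Bor}]\label{dimformula}
Let $\kappa>2$, and let $e^{2\pi i\beta_j}$, $0<\beta_j\leq1$, be the eigenvalues of $T$ on $\sigma^*$. Then
\[
\Big|\mult(\sigma)-\frac{\kappa-1}{12}\dim\sigma-\sum_j(\tfrac12-\beta_j)\Big|\leq\tfrac12|\tr\sigma(S)|+\tfrac12|\tr\sigma(ST)|.
\]
\end{prop}

\subsection{Adelic Theta Series}

Let $\psi$ be the standard character of $\A/\Q$, and let $\om$ be the Weil representation of $Mp_2(\A)$ on $\Sch(V_\A)$ attached to $\psi$ and the form $Q/n$. For this form $nL$ is an even lattice with dual $L^*$. We regard $E_n$ as the space of functions on $V_{\A_f}$ supported on $L^*\otimes\widehat\Z$ and invariant under $nL\otimes\widehat\Z$. For $h\in O(V)(\A)$ and $g\in G$ we put
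\[
\theta_\varphi(g,h)=\sum_{x\in V}\varphi(h_f^{-1}x)\,(\om_\infty(g)\phi)(h_\infty^{-1}x/\sqrt n).
\]
This is the theta function of the Schwartz function $\phi(\cdot/\sqrt n)\otimes\varphi$. For fixed $h$ it is a series of the same kind as $\theta_\varphi$, for a lattice in the genus of $L$ and a rotation of $H$. The quotient $[O(V)]=O(V)(\Q)\backslash O(V)(\A)$ is compact. We give it total mass $1$, and we always take $h$ in a fixed compact set of representatives containing $1$.

Cusp forms in $S_\kappa(\Gamma_n)$ extend to $SL_2(\Q)\backslash Mp_2(\A)$, and we denote right translation by $R$. The group $\Gamma$ maps with dense image to the preimage $K$ of $SL_2(\widehat\Z)$, and its actions on cusp forms and on $E_n$ are given by $R|_K$ and $\om|_K$. We normalise Haar measures so that $SL_2(\Z_p)$ and $SL_2(\Z)\backslash SL_2(\R)$ have volume $1$. The adelic inner product then agrees with that of $L^2(X_n)$. On each completion of $V$ we use the self dual measure for $Q/n$.

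We need the Rallis inner product formula, in the range in which it follows from the convergent Siegel-Weil formula \cite{Weil}.

\begin{thm}[\cite{Rallis}, \cite{Li92}, see also \cite{GQT}]\label{rallis}
Let $r\geq7$. Let $f$ be a cusp form on $Mp_2(\A)$, on which the kernel of the covering acts as it does in $\om$. Let $\Phi\in\Sch(V_\A)$, with theta function $\theta_\Phi$. Then
\[
\int_{[O(V)]}|\langle f,\theta_\Phi(\cdot,h)\rangle|^2\,dh=\int_{SL_2(\A)}\ov{\langle\om(g)\Phi,\Phi\rangle}\,\langle R(g)f,f\rangle\,dg,
\]
and the right hand side converges absolutely.
\end{thm}

\section{The Theta Kernel}\label{sec.kernel}

We introduce the kernel
\[
\KK_h(g,g')=\sum_{\mu\in L^*/nL}\theta_\mu(g,h)\ov{\theta_\mu(g',h)},
\]
and the corresponding positive operator on $L^2(X_n)$,
\[
A_hf=\sum_\mu\langle f,\theta_\mu(\cdot,h)\rangle\,\theta_\mu(\cdot,h).
\]
The image of $A_1$ is $\Theta_n$. By unitarity of $E_n$ we have $\KK_h(\gamma g,\gamma g')=\KK_h(g,g')$ for $\gamma\in\Gamma$.

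\subsection{Pointwise Bounds}

Let $y(g)=\max_{\gamma\in\Gamma}\Imm(\gamma gi)$. We fix a compact neighbourhood $\Omega$ of the identity in $G$, and denote by $Y_n$ the image of $\Gamma\Omega$ in $X_n$. The measure of $Y_n$ is positive and independent of $n$.

\begin{lemma}\label{diagonal}
For each fixed $B\geq0$ we have $\KK_h(g,g)\ll n^{r/2}(n/y(g))^B$, uniformly in $g$ and $h$. For $g\in Y_n$ we have $\KK_1(g,g)\gg n^{r/2}$.
\end{lemma}

\begin{proof}
We may assume that $y=\Imm(gi)$ equals $y(g)\geq\sqrt3/2$. The genus of $L$ has finitely many classes, and we use only bounds on $|\phi|$ that are invariant under rotations, so we may take $h=1$. By (\ref{abs}),
\[
\max_\mu|\theta_\mu(g)|\leq y^{r/4}\sup_{z\in V_\R}\sum_{b\in L}|\phi(z+\sqrt{ny}\,b)|\ll y^{r/4}.
\]
Since $\phi$ is a Schwartz function and $\phi(0)=0$, we also have
\[
\sum_\mu|\theta_\mu(g)|\leq y^{r/4}\sum_{x\in L^*}|\phi(\sqrt{y/n}\,x)|\ll y^{r/4}(n/y)^{r/2+B}.
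\]
The product of these bounds gives the first claim.

For the second claim we use
\begin{align}\label{double.sum}
\KK_1(g,g')=\sum_{x\in L^*}\sum_{b\in L}(\om_\infty(g)\phi)(x/\sqrt n)\,\ov{(\om_\infty(g')\phi)(x/\sqrt n+\sqrt n\,b)},
\end{align}
with $g=g'\in\Omega$. The terms with $b=0$ form a Riemann sum of size $\asymp n^{r/2}$. In every other term one of the two arguments has length at least $\sqrt n|b|/2$, so these terms contribute $o(1)$ by the Gaussian decay of $\phi$.
\end{proof}

To bound $\KK_h$ off the diagonal we use the lattice of row vectors
\[
\Lambda(g,g')=\{n^{-1/2}(ug,u'g')\mid u,u'\in\Z^2,\ u\equiv u'\bmod n\}\subset\R^2\oplus\R^2.
\]
We give $\R^2\oplus\R^2$ the Euclidean norm and the symplectic form $\det(v_1,v_2)-\det(v_1',v_2')$. Let $\delta_1=\delta_1(g,g')$ be the least length of a nonzero vector of $\Lambda(g,g')$, and let $\delta_2=\delta_2(g,g')$ be the least covolume of an isotropic sublattice of rank $2$.

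\begin{lemma}\label{reduction}
Uniformly in $g$, $g'$ and $h$ we have
\[
|\KK_1(g,g')|\ll\delta_2^{-r/2}\quad\text{and}\quad|\KK_h(g,g')-\KK_1(g,g')|\ll\delta_1^{-r/2}.
\]
\end{lemma}

\begin{proof}
Let $\om^{(2)}$ be the Weil representation of $Mp_4(\A)$ on $\Sch(V_\A^2)$ attached to $Q$. Let $\Phi_f$ be the indicator function of $(L^*\times L)\otimes\widehat\Z$. For $s\in Mp_4(\R)$ put
\[
\vartheta(s,h)=\sum_{z\in V^2}\Phi_f(h_f^{-1}z)\,(\om^{(2)}(s)(\phi\otimes\phi))(h_\infty^{-1}z).
\]
This function does not depend on $n$. For $a\in GL_2(\R)$, a lift of $\mathbf m(a)=\diag(a,{}^ta^{-1})$ sends a Schwartz function $\Psi$ to $|\det a|^{r/2}\Psi(za)$, up to a root of unity. Let $\check g'$ be the conjugate of $g'$ by $\diag(1,-1)$. As $\phi$ is real, $\ov{\om_\infty(g')\phi}=\om_\infty(\check g')\phi$ for a suitable lift. Hence (\ref{double.sum}), and its analogue for general $h$, say that $\KK_h(g,g')=\zeta\,\vartheta(s,h)$. Here $\zeta$ is a root of unity independent of $h$, and $s$ is a lift of
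\[
\mathbf m\begin{pmatrix}n^{-1/2}&n^{-1/2}\\0&n^{1/2}\end{pmatrix}\cdot(g,\check g'),\qquad(g,\check g')\in SL_2(\R)\times SL_2(\R)\subset Sp_4(\R).
\]
The two components of the row vector $(\xi_1,\xi_2,\eta_1,\eta_2)s$ are $n^{-1/2}ug$ and $n^{-1/2}u'g'\diag(1,-1)$, where
\[
u=(\xi_1,\,n\eta_1-\eta_2),\qquad u'=(\xi_1+n\xi_2,\,-\eta_2).
\]
So $\Z^4s$ is identified with $\Lambda(g,g')$ by a symplectic isometry.

By reduction theory we may write $s=\gamma\,\mathbf m(\diag(t_1,t_2))\,c$, where $\gamma\in Mp_4(\Z)$, $t_1\gg t_2\gg1$, and $c$ lies in a fixed compact set. Then
\[
\Z^4s=(t_1\Z\oplus t_2\Z\oplus t_1^{-1}\Z\oplus t_2^{-1}\Z)c.
\]
The last two summands span an isotropic sublattice, so $\delta_1\ll t_1^{-1}$ and $\delta_2\ll(t_1t_2)^{-1}$.

The invariance of the adelic theta function under $Sp_4(\Q)$ gives, up to a root of unity independent of $h$,
\[
\vartheta(s,h)=(t_1t_2)^{r/2}\sum_{z\in V^2}\Phi_\gamma(h_f^{-1}z)\,\Psi_c(t_1h_\infty^{-1}z_1,\,t_2h_\infty^{-1}z_2).
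\]
Here $\Phi_\gamma$ lies in the orbit of $\Phi_f$ under the preimage of $Sp_4(\widehat\Z)$, which is a finite set, and $\Psi_c=\om^{(2)}(c)(\phi\otimes\phi)$ lies in a bounded set of Schwartz functions. Since $h$ lies in a compact set, the coefficients $\Phi_\gamma(h_f^{-1}z)$ are uniformly bounded and are supported in a fixed lattice. The term $z=0$ contributes $O((t_1t_2)^{r/2})$ and is independent of $h$. The remaining terms contribute $O((t_1t_2)^{r/2}t_2^{-r/2})=O(t_1^{r/2})$. Both estimates follow.
\end{proof}

\subsection{Short Vectors and Small Isotropic Planes}

Let $\delta_1^*$ be the least length of a vector of $\Lambda(g,g')$ for which both $u$ and $u'$ are nonzero.

\begin{lemma}\label{vectors}
For all $\eps>0$ the subset of $X_n\times X_n$ on which $\delta_1^*\leq\eps$ has measure $O(\eps^4)$.
\end{lemma}

\begin{proof}
Write $g=\gamma_1g_0$ and $g'=\gamma_2g_0'$, with $g_0,g_0'$ in a fundamental domain for $\Gamma$. The class $\gamma$ of $\gamma_1^{-1}\gamma_2$ is uniformly distributed in $SL_2(\Z/n\Z)$, independently of $g_0$ and $g_0'$. The lattice consists of the vectors $n^{-1/2}(ug_0,u'g_0')$ with $u'\equiv u\gamma\bmod n$.

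Fix $u$ and $u'$, and let $t$ be the greatest common divisor of $n$ and the entries of $u$. The orbit of $u$ modulo $n$ has $\gg(n/t)^2$ elements. So the congruence has probability $O(t^2/n^2)$, and it forces $u'\in t\Z^2$. By Siegel's mean value theorem \cite{Siegel}, the mean number of nonzero $u\in t\Z^2$ with $|ug_0|\leq\eps\sqrt n$ is $\pi\eps^2n/t^2$. The measure in question is therefore
\[
\ll\sum_{t\mid n}\frac{t^2}{n^2}\Big(\frac{\eps^2n}{t^2}\Big)^2\ll\eps^4.\qedhere
\]
\end{proof}

For $N\geq1$ let $\mathcal B_N\subset SL_2(\Q)$ be the set of products $U^{-1}U'$, where $U,U'$ are integer $2\times2$ matrices of determinant $N$ with $U\equiv U'\bmod n$. It is stable under right multiplication by $\Gamma(n)$. We write $\sigma_1(N)$ for the sum of the divisors of $N$, and note that $\sigma_1(N/I)\leq\sigma_1(N)/I$ whenever $I$ divides $N$.

\begin{lemma}\label{count}
For all $n$ and $N$ we have $|\mathcal B_N/\Gamma(n)|\leq\sigma_1(N)^3/N$.
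\end{lemma}

\begin{proof}
We may multiply $U$ and $U'$ on the left by the same element of $SL_2(\Z)$. If $U$ has elementary divisors $a$ and $N/a$, where $a^2\mid N$, this leaves at most $\sigma_1(N/a^2)\leq\sigma_1(N)/a^2$ choices for $U$.

Fix $U$. The column lattice $U'\Z^2$ has index $N$ in $\Z^2$. It lies in $U\Z^2+n\Z^2$, which has index $I=\gcd(a,n)\gcd(N/a,n)$. So there are at most $\sigma_1(N)/I$ choices for this lattice. For each of them fix a basis matrix $U_0$ of determinant $N$. Then $U'=U_0\gamma$ with $\gamma\in SL_2(\Z)$, and the classes $\gamma\in SL_2(\Z/n\Z)$ satisfying $U_0\gamma\equiv U$ form at most one coset of the stabiliser of $U$ modulo $n$.

This stabiliser is conjugate to that of $\diag(a,N/a)$. An element of the latter has at most $\gcd(a,n)^2$ possible first rows. Given the first row, the determinant condition fixes the second row up to adding a multiple of the first, and at most $\gcd(N/a,n)$ such multiples are allowed. So the stabiliser has order at most $aI$. In total
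\[
|\mathcal B_N/\Gamma(n)|\leq\sum_{a^2\mid N}\frac{\sigma_1(N)}{a^2}\cdot\frac{\sigma_1(N)}{I}\cdot aI\leq\sigma_1(N)^2\sum_{a\mid N}\frac1a=\frac{\sigma_1(N)^3}{N}.\qedhere
\]
\end{proof}

\begin{lemma}\label{planes}
On $Y_n\times Y_n$ we have $\delta_2\gg1/n$. For all $\eps>0$ the subset of $Y_n\times Y_n$ on which $\delta_2\leq\eps$ has measure $O(\eps^3)$.
\end{lemma}

\begin{proof}
We may assume $\eps$ smaller than any fixed constant. Take an isotropic sublattice of covolume at most $\eps$. It has a basis given by the rows of $n^{-1/2}(Ug,U'g')$, where $U\equiv U'\bmod n$ are integer matrices. Isotropy means that $\det U=\det U'$. We call this integer $N$, and may assume $N\geq0$.

The covolume is the Euclidean norm of the vector of $2\times2$ minors of the basis matrix. Up to sign, the four mixed minors are the entries of $n^{-1}g^{-1}Cg'$, where $C=\adj(U)U'$. If $N=0$ then $C\equiv0\bmod n$, and $C\neq0$ because the basis matrix has rank $2$. As $g,g'\in\Gamma\Omega$, the covolume is then $\gg1$, which is excluded. So $N\geq1$, and $\beta=C/N\in\mathcal B_N$ satisfies
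\[
1\leq\|g^{-1}\beta g'\|\leq\eps n/N.
\]
In particular $\eps\geq1/n$, which is the first claim.

The set of elements of $G$ of norm at most $Z$ has Haar measure $O(Z^2)$, while $\Gamma(n)\backslash G$ has Haar measure $\asymp n^3$. For fixed $g$ and a fixed coset $\beta\Gamma(n)$, the displayed inequality therefore holds, for some member of the coset, on a set of $g'\in X_n$ of measure $O(n^{-3}(\eps n/N)^2)$. By Lemma \ref{count} the total measure is
\[
\ll\frac{(\eps n)^2}{n^3}\sum_{N\leq\eps n}\Big(\frac{\sigma_1(N)}{N}\Big)^3\ll\eps^3,
\]
since $(\sigma_1(N)/N)^3$ has bounded mean value.
\end{proof}

\subsection{Hilbert-Schmidt Estimates}

\begin{proof}[Proof of Theorem \ref{main.lattice} \textup{(1)}]
The upper bounds follow from $\dim E_n\ll n^r$ and $\dim S_\kappa(\Gamma_n)\ll n^3$.

For the lower bounds let $A$ be the operator on $L^2(Y_n)$ with kernel $\KK_1$. It is positive, and its rank is at most $\dim\Theta_n$. By Lemma \ref{diagonal} we have $\tr A\gg n^{r/2}$. By Lemmas \ref{reduction} and \ref{planes}, for some constant $c>0$,
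\[
\tr A^2\ll\int_{Y_n\times Y_n}\delta_2^{-r}\ll1+\int_{c/n}^1\eps^{2-r}\,d\eps\ll
\begin{cases}1&\text{if $r\leq2$},\\ \log n&\text{if $r=3$},\\ n^{r-3}&\text{if $r\geq4$}.\end{cases}
\]
By the Cauchy-Schwarz inequality the rank of $A$ is at least $(\tr A)^2/\tr A^2$, and the result follows.
\end{proof}

\begin{prop}\label{HS}
If $r\geq5$ then $\|A_h-A_1\|_{\mathrm{HS}}^2\ll n^{r-4}$, uniformly in $h$.
\end{prop}

\begin{proof}
We must integrate $|\KK_h-\KK_1|^2$ over $X_n\times X_n$. Recall that $|\KK_h(g,g')|^2\leq\KK_h(g,g)\KK_h(g',g')$.

On the set where $\delta_1=\delta_1^*$, Lemmas \ref{diagonal} and \ref{reduction} bound the integrand by a constant times $\min((\delta_1^*)^{-r},n^r)$. By Lemma \ref{vectors} this set contributes
\[
\ll1+\int_{1/n}^1\eps^{3-r}\,d\eps\ll n^{r-4}.
\]
Elsewhere a shortest vector has $u=0$ or $u'=0$, say $u'=0$. Then $u\in n\Z^2$. The shortest vector of $\Z^2g$ has length $y(g)^{-1/2}$, so $\delta_1=Z^{-1/2}$ where $Z=y(g)/n$. The same two lemmas, with $B=r^2$, bound the integrand by a constant times $\min(Z^{r/2},n^rZ^{-r^2})$. Distinguishing whether or not $Z\leq n^{1/r}$, we see that this is at most $n^{1/2}\leq n^{r-4}$.
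\end{proof}

\section{The Averaged Kernel}\label{sec.average}

Throughout this section we assume that $r\geq7$ and that $L$ satisfies (\ref{split}). We put $\ov A=\int_{[O(V)]}A_h\,dh$, and our aim is to bound $\ov A$ below on $\CC_n$.

\subsection{Local Operators}

We have $E_n=\bigotimes_pE_{n,p}$, where $E_{n,p}\subset\Sch(V_p)$ is the space of functions on $L_p^*/nL_p$ and $L_p=L\otimes\Z_p$. For $F\in\Sch(V_p)$ we define an operator on cusp forms by
\[
Z(F)=\int_{SL_2(\Q_p)}\ov{\langle\om(g)F,F\rangle}\,R(g)\,dg,
\]
and we let $Z_p$ be the sum of the $Z(F)$ over an orthonormal basis of $E_{n,p}$. The operators $Z_p$ are self adjoint and commute with one another. They commute with $G$, and with $K$ because $E_n$ is $K$-stable. Hence they preserve $\CC_n$.

We choose an orthogonal decomposition
\[
L_p=\UU(p^a)^j\oplus L_0.
\]
If $p\mid D$ we take $j=2$, using (\ref{split}). If $p\nmid D$ then $p$ is odd and $L_p$ is unimodular of rank at least $7$, so we may and do take $j=3$ and $a=0$. Put $b=a+v_p(n)$ and $V_0=L_0\otimes\Q_p$. Let $\om_0$ be the Weil representation of $(V_0,Q/n)$, and let $M$ denote the space of $j\times2$ matrices. The partial Fourier transform in one coordinate of each hyperbolic plane identifies $\Sch(V_p)$ unitarily with the mixed model $\Sch(M(\Q_p))\otimes\Sch(V_0)$, in which
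\[
(\om(g)F)(X)=\om_0(g)F(Xg).
\]
In each plane we may choose coordinates in which $Q/n=x_1x_2$, the lattice $nL_p$ is $p^b\Z_p\oplus\Z_p$, and its dual is $\Z_p\oplus p^{-b}\Z_p$. Transforming in $x_2$ gives
\begin{align}\label{mixed}
E_{n,p}=\C[M(\Z_p)/p^bM(\Z_p)]\otimes E_p^0,
\end{align}
where $E_p^0$ is the space of functions on $L_0^*/nL_0$.

Let $K(p^b)$ be the preimage in $Mp_2(\Q_p)$ of the principal congruence subgroup of level $p^b$ in $SL_2(\Z_p)$. It acts trivially on the first factor of (\ref{mixed}). Thus every irreducible representation of $K(p^b)$ occurring in $\CC_n$ occurs in $E_p^0$.

\begin{lemma}\label{multiplicity}
Let $\xi$ be an irreducible representation of $K(p^b)$ occurring in $E_p^0$ with multiplicity $e_\xi>0$. Then
\[
e_\xi/\dim\xi\geq c_p'\,p^{b(r-2j)},
\]
where $c_p'>0$ is independent of $n$ and $\xi$, and $c_p'=1$ if $p\nmid D$.
\end{lemma}

\begin{proof}
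If $p\nmid D$ then the lattice $nL_0$ has level $p^b$ for the form $Q/n$. So $K(p^b)$ acts by scalars on $E_p^0$, which has dimension $p^{b(r-2j)}$.

Now let $p\mid D$. Let $\varrho$ be the Schr\"odinger representation of the Heisenberg group of the symplectic space $V_0^2$, whose form $\langle\cdot,\cdot\rangle$ is built from $(\cdot,\cdot)/n$. It satisfies
\[
\varrho(v)\varrho(v')=\psi(\tfrac12\langle v,v'\rangle)\varrho(v+v'),\qquad\om_0(g)\varrho(v)\om_0(g)^{-1}=\varrho(vg^{-1}).
\]
For $v\in(2L_0)^2$ the operator $\varrho(v)$ preserves $E_p^0$. If $g\in K(p^b)$ then $v'=vg^{-1}-v$ lies in $(2nL_0)^2$. So $\varrho(v')$ is the identity on $E_p^0$, and $\frac12\langle v,v'\rangle\in\Z_p$. Therefore these operators $\varrho(v)$ commute with $K(p^b)$ on $E_p^0$, and they act on the multiplicity space of $\xi$.

In that space choose a joint eigenvector of the commuting operators $\varrho(0,x_2)$, $x_2\in2L_0$. Applying $\varrho(x_1,0)$, with $x_1\in2L_0$, multiplies its eigencharacter by $x_2\mapsto\psi(\pm(x_1,x_2)/n)$. Counting the characters so obtained gives
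\[
e_\xi\geq[\,2L_0:2L_0\cap\tfrac n2L_0^*\,]\gg p^{b(r-2j)}.
\]
Since $e_\xi\dim\xi\leq\dim E_p^0\ll p^{b(r-2j)}$, it follows also that $\dim\xi\ll1$.
\end{proof}

\begin{lemma}\label{local}
There are constants $c_p>0$, independent of $n$ and with $\prod_pc_p>0$, such that $Z_p\geq c_p\,p^{(r-3)v_p(n)}$ on $\CC_n$.
\end{lemma}

\begin{proof}
We first show, as in \cite{Li89}, that $Z(F)\geq0$ for every $F\in\Sch(V_p)$. We have
\[
\langle\om(g)F,F\rangle=\int_{M(\Q_p)}\langle\om_0(g)F(Xg),F(X)\rangle\,dX.
\]
Suppose the largest absolute value of an entry of $g$ is $p^i$. Then, with constants depending on $F$, the integrand is $O(p^{-i(r-2j)/2})$ and is supported on a set of measure $O(p^{-ij})$. The set of such $g$ has measure $O(p^{2i})$, so the double integral over $g$ and $X$ converges absolutely. The group $SL_2(\Q_p)$ acts freely, properly and preserving the measure on the set $M^\circ$ of matrices of rank $2$, whose complement has measure zero. Integrating first along its orbits, we find
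\[
\langle Z(F)f,f\rangle=\int_{M^\circ/SL_2(\Q_p)}\Big\|\int_{SL_2(\Q_p)}\ov{\om_0(g)F(Xg)}\otimes R(g)f\,dg\Big\|^2dX\geq0.
\]

Call $X\in M(\Z_p)$ primitive if it has rank $2$ modulo $p$. Primitive matrices have density
\[
\pi_p=(1-p^{-j})(1-p^{1-j})
\]
in $M(\Z_p)$. A primitive $X$ has an integral left inverse. So if $Xg$ is integral then $g\in SL_2(\Z_p)$ and $Xg$ is primitive, and if moreover $Xg\equiv X\bmod p^b$ then $g\equiv1\bmod p^b$.

For $F\in E_{n,p}$ write $F=F'+F''$, where $F'$ is the restriction of $F$ to the primitive matrices. By the previous paragraph $\langle\om(g)F',F''\rangle=0$ for all $g$. Hence
\[
Z(F)=Z(F')+Z(F'')\geq Z(F').
\]
Let $F$ run over the products of the normalised indicator functions of the cosets of $p^bM(\Z_p)$ in $M(\Z_p)$ with an orthonormal basis of $E_p^0$. Then $\sum_F\langle\om(g)F',F'\rangle$ vanishes outside $K(p^b)$. On $K(p^b)$ it equals $\pi_p\,p^{2jb}\tr_{E_p^0}(g)$, and this is also valid for $b=0$. Therefore
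\[
Z_p\geq\pi_p\,p^{2jb}\int\ov{\tr_{E_p^0}(g)}\,R(g)\,dg,
\]
the integral being over the congruence subgroup of level $p^b$, which has volume at least $p^{-3b}$. On the $\xi$-isotypic part of $\CC_n$ the integral acts as this volume times $e_\xi/\dim\xi$. By Lemma \ref{multiplicity} we obtain $Z_p\geq\pi_pc_p'\,p^{b(r-3)}$ on $\CC_n$.

We take $c_p=\pi_pc_p'$. For $p\nmid D$ this is $(1-p^{-3})(1-p^{-2})$, so the product of the $c_p$ is positive.
\end{proof}

\subsection{The Span of the Theta Series}

\begin{prop}\label{gap}
For $f\in\CC_n$ we have $\langle\ov Af,f\rangle\gg n^{r/2-3}\|f\|^2$.
\end{prop}

\begin{proof}
We apply Theorem \ref{rallis} to $\Phi=\phi(\cdot/\sqrt n)\otimes1_\mu$ and sum over $\mu$. At the real place, the substitution $x\mapsto x/\sqrt n$ identifies the Weil representation of $Q/n$ unitarily with $\om_\infty$. Both $\phi$ and $f$ are lowest weight vectors of weight $\kappa$, and each generates a copy of the same discrete series representation. By Schur orthogonality
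\[
\int_{SL_2(\R)}\ov{\langle\om_\infty(g)\phi,\phi\rangle}\,R(g)f\,dg=c_\infty f,
\]
where $c_\infty>0$ is independent of $n$ and $f$. At the finite places, the functions $1_\mu$ form an orthogonal basis of $E_n$, with $\|1_\mu\|^2=[L^*:nL]^{-1/2}$. Hence
\[
\langle\ov Af,f\rangle=c_\infty[L^*:nL]^{-1/2}\lim_{N\to\infty}\Big\langle\prod_{p\leq N}Z_p\,f,\,f\Big\rangle.
\]
The $Z_p$ are commuting positive operators on $\CC_n$. By Lemma \ref{local} the limit is therefore $\gg n^{r-3}\|f\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.lattice} \textup{(2)}]
Let $f_1,\ldots,f_s$ be an orthonormal basis of the orthogonal complement of $\Theta_n$ in $\CC_n$. Then $A_1f_i=0$. By Propositions \ref{gap} and \ref{HS},
\[
s\,n^{r-6}\ll\sum_{i=1}^s\|(\ov A-A_1)f_i\|^2\leq\|\ov A-A_1\|_{\mathrm{HS}}^2\leq\sup_h\|A_h-A_1\|_{\mathrm{HS}}^2\ll n^{r-4}.
\]
Thus $s\ll n^2$.
\end{proof}

It remains to compute the dimension of $\CC_n$. We put $d_n=\sum_{\sigma\in\Sigma_n}(\dim\sigma)^2$, so that $d_n\leq[\Gamma:\Gamma_n]\ll n^3$.

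\begin{prop}\label{dimC}
We have $\dim\CC_n=\frac{\kappa-1}{12}d_n+O(n^2)$.
\end{prop}

\begin{proof}
Let $\Pi=\bigoplus_{\sigma\in\Sigma_n}\sigma^{\oplus\dim\sigma}$, so that $\dim\Pi=d_n$ and $\dim\CC_n=\mult(\Pi)$. Let $\widetilde\Pi$ be the same sum taken over all irreducible constituents of $E_n$.

Put $n'=\prod_pp^b$, so that $n\mid n'\mid Dn$. By (\ref{mixed}), $E_n$ is the tensor product of a permutation representation of $\Gamma/\Gamma(n')$ with $E^0=\bigotimes_pE_p^0$. The permutation representation contains the regular one, because primitive matrices have trivial stabiliser. So $E_n$ has the same irreducible constituents as
\begin{align}\label{induced}
\C[\Gamma/\Gamma(n')]\otimes E^0=\Ind_{\Gamma(n')}^\Gamma E^0.
\end{align}
The set $\Xi$ of irreducible constituents of $E^0|_{\Gamma(n')}$ is stable under conjugation by $\Gamma$. By Clifford's theorem and Frobenius reciprocity, $\widetilde\Pi$ is induced from the representation $\bigoplus_{\xi\in\Xi}\xi^{\oplus\dim\xi}$ of $\Gamma(n')$. Its character therefore vanishes outside $\Gamma(n')$.

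Since $\Pi$ is an eigenspace of the centre of $\Gamma$ in $\widetilde\Pi$, we have $\tr\Pi(\gamma)=0$ unless $\gamma\equiv\pm1\bmod n$. In particular $\tr\Pi(S)=\tr\Pi(ST)=0$, and $\tr\Pi(T^i)=0$ unless $n\mid i$. So the multiset of eigenvalues of $T$ is invariant under multiplication by $e^{2\pi i/n}$. It splits into $d_n/n$ orbits, and each orbit contributes at most $1/2$ in absolute value to the sum $\sum_j(\frac12-\beta_j)$. The result now follows from Proposition \ref{dimformula}.
\end{proof}

\section{Characters of Affine Vertex Algebras}\label{sec.affine}

\subsection{Characters as Theta Series}

We normalise the invariant form of $\g$ so that long roots have norm $2$, and take for $L$ the lattice spanned by the long roots. Then $L^*$ is the weight lattice. Let $W$ be the Weyl group, with sign character $\epsilon$, and let
\[
H(x)=\prod_{\alpha>0}\frac{(x,\alpha)}{(\rho,\alpha)}.
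\]
This polynomial is harmonic, being $W$-anti-invariant of least degree, and $\kappa=\frac12\dim\g$. The specialisation of the Weyl-Kac formula \cite{Kac}, \cite{KP} reads
\begin{align}\label{WK}
\eta(\tau)^{\dim\g}\chi_\la(\tau)=\sum_{x\in\la+\rho+nL}H(x)q^{Q(x)/n},\qquad n=k+h^\vee.
\end{align}
The functions $\varphi_\la=\sum_{w\in W}\epsilon(w)1_{w(\la+\rho)}$, for $\la\in P_+^k$, form a basis of the $W$-anti-invariant part of $E_n$. The map $\varphi\mapsto\theta_\varphi$ factors through the projection onto this part, because $H$ is anti-invariant. Hence
\begin{align}\label{nu.theta}
\nu(\g,k)=\dim\Theta_n.
\end{align}

\begin{lemma}\label{root.split}
If $r\geq7$ then $L$ satisfies \textup{(\ref{split})}.
\end{lemma}

\begin{proof}
An even unimodular $\Z_p$-lattice of rank at least $3$ is isotropic modulo $p$, and so splits off $\UU$ by Hensel's lemma. One of rank at least $5$ therefore splits off $\UU^2$.

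The lattice $L$ is $A_r$, $D_r$, $E_7$, $E_8$ or $A_1^r$. Unless $L=A_1^r$ and $p=2$, the $p$-rank of $L^*/L$ is at most $2$. The unimodular Jordan component of $L_p$ then has rank at least $5$, and we take $a=0$. Finally $A_1^r=\Z^r(2)$, and $\Z^r$ contains $A_6$. Over $\Z_2$ the lattice $A_6$ is even unimodular, hence an orthogonal summand, and we take $a=1$.
\end{proof}

\subsection{Relations in Every Rank Greater than One}

Let $\widehat W$ be the group generated by $W$ and the diagram automorphisms. We extend $\epsilon$ to $\widehat W$ by $H\circ w=\epsilon(w)H$, so that $\epsilon$ is trivial on the diagram automorphisms. These permute the $\varphi_\la$. So $\nu_0(\g,k)$ is the dimension of the space of $\varphi\in E_n$ satisfying $\varphi\circ w=\epsilon(w)\varphi$ for all $w\in\widehat W$. This space maps onto $\Theta_n$.

\begin{proof}[Proof of Theorem \ref{main} \textup{(1)}]
For $\mathfrak{sl}_2$ the series (\ref{WK}) have the distinct leading exponents $i^2/4n$, $1\leq i\leq n-1$, and so are independent.

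Let $r\geq2$ and fix $0\neq x_0\in L$. Its orbit under the rational orthogonal group $O(V)(\Q)$ is dense in a sphere of positive dimension. Let $s$ exceed the dimension of the space of homogeneous polynomials of degree $m$ on $V$. We choose $u_1,\ldots,u_s\in O(V)(\Q)$ such that the vectors $wu_ix_0$, for $w\in\widehat W$ and $1\leq i\leq s$, are pairwise distinct. There are constants $c_i$, not all zero, with $\sum_ic_i\,H\circ u_i=0$. We also choose $t\geq1$ such that $tu_i^{\pm1}L\subset L$ for all $i$.

Let $n=t^2n_0$, with $n_0$ so large that $x_0$ is the only vector of its length in $x_0+n_0L$. The set $C_i=tu_i(x_0+n_0L)\subset L$ is a union of cosets of $nL$. Put $\varphi=\sum_ic_i1_{C_i}\in E_n$. Then $\theta_\varphi$ corresponds to the series
\[
\sum_{x\in x_0+n_0L}\ \sum_ic_iH(u_ix/\sqrt{n_0})\,q^{Q(x)/n_0}=0.
\]
So the theta series of $\sum_{w\in\widehat W}\epsilon(w)\,\varphi\circ w$ vanishes as well. This function is nonzero, since it takes the value $c_i$ at $tu_ix_0$. Hence $\nu(\g,k)<\nu_0(\g,k)$.
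\end{proof}

\subsection{The Number of Characters and the Wronskian Index}

\begin{proof}[Proof of Theorem \ref{main} \textup{(2)} and \textup{(3)}]
Part (2) follows from (\ref{nu.theta}) and Theorem \ref{main.lattice} (1).

Let $r\geq7$. By Lemma \ref{root.split}, Theorem \ref{main.lattice} (2) and Proposition \ref{dimC},
\begin{align}\label{nu.dn}
\nu(\g,k)=\frac{\dim\g-2}{24}\,d_n+O(n^2).
\end{align}
It remains to compare $d_n$ with $d(\g,k)$. Up to scalars and complex conjugation, the Kac-Peterson matrices give the action of $S$ and $T$ on the basis $\varphi_\la$ \cite[Theorem 13.8]{Kac}. We have $\varphi_\la(-x)=(-1)^m\varphi_{\la^*}(x)$, where $\la^*$ is the charge conjugate of $\la$. So $\ker(S^2-1)$ corresponds to the $W$-anti-invariant part of $E_n^+$. If $\Sigma_n'\subset\Sigma_n$ is the set of irreducible constituents of this part, then
\[
d(\g,k)=\sum_{\sigma\in\Sigma_n'}(\dim\sigma)^2.
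\]
Only members of $\Sigma_n'$ occur in $\Theta_n$. Since $\dim\g\geq63$, Proposition \ref{dimformula} gives
\[
\mult(\sigma)\geq\Big(\frac{\kappa-1}{12}-\frac32\Big)\dim\sigma\geq\dim\sigma\qquad\text{for all $\sigma\in\Sigma_n$}.
\]
Therefore
\[
0\leq d_n-d(\g,k)\leq\sum_{\sigma\in\Sigma_n\setminus\Sigma_n'}\mult(\sigma)\dim\sigma\leq\dim\CC_n-\dim\Theta_n\ll n^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{wronskian}]
By (\ref{WK}), each $\alpha_i+\frac1{24}\dim\g$ is the leading exponent of a nonzero element of $S_\kappa(\Gamma_n)$. The group $\Gamma_n$ has index $O(n^3)$, and its cusp at infinity has width at least $n$. The valence formula therefore gives $\alpha_i=O(n^2)$, and so $\ell=\nu^2/2+O(\nu n^2)$. For $r\geq3$ we have $n^2=o(\nu)$ by Theorem \ref{main} (2).
\end{proof}

\begin{exmp}
Let $\g=E_8$. Then $\Gamma(n)$ acts trivially on $E_n$, and $n'=n$ in (\ref{induced}), so every irreducible representation of $SL_2(\Z/n\Z)$ occurs in $E_n$. Thus $\CC_n=S_{124}(\Gamma(n))$ and $d_n=\frac12|SL_2(\Z/n\Z)|$, and (\ref{nu.dn}) becomes (\ref{E8}). In other words, the forms $\eta^{248}\chi_\la$ span all cusp forms of weight $124$ and level $k+30$, up to codimension $O(k^2)$.

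At $k=77$ the number $n=107$ is prime. The number of integrable modules is $|W|^{-1}\prod_i(107-e_i)=7\,124\,260$, where the $e_i$ are the exponents of $E_8$, whereas $\dim S_{124}(\Gamma(107))=6\,274\,935$. So the characters at this level satisfy at least $849\,325$ independent linear relations.
\end{exmp}

\end{document}
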